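\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CK}{CK}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Square}{Sq}

\newcommand{\Squ}{\Square_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\RHom}{R\mathcal{H}\mathit{om}}
\newcommand{\Ext}{\mathcal{E}\mathit{xt}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Ab}{\mathsf{Ab}}

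\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of Haution's theorem that duality induces a first Steenrod square on the modulo two Chow groups of quasi-projective varieties over any field. No higher $K$-group is used. Compatibility with rational equivalence comes from the fact that a bilinear form on a line bundle is symmetric. The same fact shows that the integral lifting of the operation to connective $K$-theory has square zero, which gives the Adem relation without resolution of singularities.
\end{abstract}
\title{Forms of rank one and the first Steenrod square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\setcounter{tocdepth}{1}
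\tableofcontents

\section{Introduction}
This text contains a short construction of the first Steenrod square, valid in every characteristic and for singular varieties.\\

Write $\Ch_p$ for the Chow group of $p$-dimensional cycles with coefficients in $\Z/2$. Haution used the duality involution $\psi_{-1}$ to define an operation $\tau_{-1}$ on connective $K$-theory, and proved \cite[Theorem~7.4]{duality} that it induces homomorphisms
\[
\Squ \colon \Ch_p(X) \to \Ch_{p-1}(X),
\]
commuting with proper push-forwards, for all quasi-projective schemes $X$ over a field. Earlier constructions either excluded characteristic two \cite{Bro,Voe}, or factored out the torsion cycles in the target \cite{firstsq}. Steenrod operations of all degrees at the characteristic have since been obtained from motivic homotopy theory in mixed characteristic \cite{Pri,AE}.\\

Let $G_p(X)$ be the Grothendieck group of coherent sheaves on $X$ whose support has dimension at most $p$. The difficulty in the theorem is to show that duality acts by $(-1)^p$ on the kernel of $G_p(X) \to G_{p+1}(X)$. In \cite{duality} this is done by letting the Adams operations on higher $K$-groups with supports \cite{Sou,Lev} act on Quillen's spectral sequence. The most elementary treatment that we know is due to Haution and Merkurjev \cite[\S\S3--4]{HM}, and covers all Adams operations. They extract generators of the kernel from Quillen's localization sequence, then compute the operations on classes of divisors. Their argument involves Soul\'e's operations with supports, Bott's class, the Adams--Riemann--Roch theorem without denominators, and the extension of a divisor to a smooth divisor in a smooth ambient variety.\\

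We avoid computing the dual of a divisor altogether. By Schreier's refinement theorem, the kernel is generated by differences $[\coker s]-[\coker t]$, where $s,t \colon I \to N$ are injections of line bundles on an integral subvariety. One can arrange that $N$ carries a generically nondegenerate bilinear form $\phi \colon N \to N^*$, with values in the dualizing complex. As the ranks are one, we have
\[
t^* \circ \phi \circ s=s^* \circ \phi \circ t.
\]
Taking the class of the cone on each side gives the required statement. The only substantial result quoted is coherent duality for projective morphisms, which replaces Soul\'e's theorem as the source of the involution and of its naturality.

The proof occupies Sections~\ref{sect:relations} and~\ref{sect:forms} and ends with Theorem~\ref{th:main}. It includes the construction of $\tau_{-1}$ on the groups $\CK_{p,-p}$, and the identification of $\CH_p$ with a quotient of $\CK_{p,-p}$. The other connective $K$-groups and the other Adams operations studied in \cite{duality} do not appear in the theorem, and we do not consider them.\\

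The form $\phi$ also yields the relation $\tau_{-1}\circ\tau_{-1}=0$ on $\CK_{p,-p}$. We have not found it in the literature; \cite[Lemma~7.10]{duality} gives it after multiplication by $2$ or by the Bott element. Its consequence $\Squ \circ \Squ=0$ was proved in \cite[\S5]{detection} by means of Lipman's resolution of two-dimensional singularities. In the last section we recover the Cartan and pull-back formulas for $\Squ$.\\

{\bf Sources.} The definition of $\tau_{-1}$, and the formal passage from $\tau_{-1}$ to $\Squ$, are Haution's; he credits \cite{Tot} for the idea of using duality. The plan of testing the operation on generators of the kernel is that of \cite{HM}. Proposition~\ref{prop:kernel} is a form of the known localization sequence in degree zero (\cite[\S7]{Qui}, \cite[\S3.3]{HM}), and we prove it by the classical method of d\'evissage for $K_0$ \cite[Chapter~II, \S6]{Wei}. The self-duality of the cone of a symmetric morphism, used in Proposition~\ref{prop:adem}, is familiar from the theory of Witt groups \cite{Bal}. No result of \cite{duality} or \cite{HM} is used in the proofs.

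\section{Basic facts}
\subsection{Varieties}\label{sect:var}
The base field is arbitrary. By a \emph{variety} we mean a quasi-projective scheme over it, and by a \emph{sheaf} or an \emph{ideal} a coherent one. Varieties and proper morphisms form a category $\Var$; these morphisms are in fact projective. The word \emph{natural} refers to functors from $\Var$ to the category $\Ab$ of abelian groups.

Let $W$ be an integral variety, with function field $\kappa(W)$ and ample line bundle $\Oc_W(1)$. Let $\Fc$ be a sheaf on $W$ with nonzero generic stalk. For all large $m$ the sheaf $\Fc(m)$ is globally generated, so there is a morphism $\Oc_W(-m) \to \Fc$ which is generically nonzero, hence injective. In particular every nonzero ideal of $\Oc_W$ contains an invertible ideal.

\subsection{Grothendieck groups}
Let $X$ be a variety and $p \in \Z$. Let $\Mcal_p(X)$ be the abelian category of sheaves on $X$ with support of dimension $\leq p$, and $G_p(X)$ its Grothendieck group. For $p \geq \dim X$ this is the group $K'_0(X)$ of all sheaves. The inclusions of categories induce maps
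\[
b \colon G_p(X) \to G_{p+1}(X).
\]

We write $\Db(X)$ for the derived category of complexes with bounded coherent cohomology. If the cohomology sheaves of $E \in \Db(X)$ lie in $\Mcal_p(X)$, we set $[E]=\sum_n (-1)^n[\Hc^n(E)] \in G_p(X)$. This class is additive on distinguished triangles of such complexes. The formula $f_*[E]=[Rf_*E]$ makes $G_p$ a functor $\Var \to \Ab$, and $b$ is natural.

\subsection{Cycles}\label{sect:cycles}
Every sheaf on $X$ has a finite filtration in which each quotient is isomorphic to a nonzero ideal $I \subset \Oc_Z$, for some integral closed subvariety $Z$ of $X$ \cite[Tag~01YF]{Stacks}. Since $[I]=[\Oc_Z]-[\Oc_Z/I]$, induction on the dimension shows that $G_p(X)$ is generated by the classes $[\Oc_Z]$, with $Z$ integral of dimension $\leq p$.

Let $Z_p(X)$ be the group of $p$-cycles. Taking lengths at the points of dimension $p$ defines $\cyc \colon G_p(X) \to Z_p(X)$. This map is natural, as one sees on the generators $[\Oc_Z]$. The map $Z_p(X) \to G_p(X)/bG_{p-1}(X)$ sending $[Z]$ to $[\Oc_Z]$ is surjective, and $\cyc$ provides a left inverse. So we have an exact sequence
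\begin{equation}
\label{eq:cycles}
G_{p-1}(X) \xrightarrow{b} G_p(X) \xrightarrow{\cyc} Z_p(X) \to 0.
\end{equation}

\subsection{Connective $K$-theory}
We denote by $\CK_p(X)$ the image of $b \colon G_p(X) \to G_{p+1}(X)$. This is the group $\CK_{p,-p}(X)$ of \cite{Cai,duality}. Thus $b$ factors as
\[
G_p \xrightarrow{j} \CK_p \xrightarrow{i} G_{p+1},
\]
with $j$ surjective and $i$ injective. The Bott map is $\beta=j \circ i \colon \CK_{p-1} \to \CK_p$. It satisfies $\beta \circ j=j \circ b$ and $i \circ \beta=b \circ i$.

\subsection{Duality}\label{sect:duality}
Let $\omega_X \in \Db(X)$ be the dualizing complex of $X$, that is, the exceptional inverse image of the structure sheaf of the point. Put $\DD_X=\RHom(-,\omega_X)$. We quote the following from \cite[III.8, III.11, V.2]{RD}; see also \cite[Tag~0AU3]{Stacks}.
\begin{enumerate}
\item[(D1)] The functor $\DD_X$ preserves $\Db(X)$, and the canonical morphism $E \to \DD_X\DD_XE$ is an isomorphism for $E \in \Db(X)$.
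\item[(D2)] If $f \colon Y \to X$ is projective, then $Rf_* \circ \DD_Y \simeq \DD_X \circ Rf_*$.
\item[(D3)] If $f \colon Y \to X$ is smooth of relative dimension $d$, then $\omega_Y \simeq f^*\omega_X \otimes \Omega^d_{Y/X}[d]$.
\end{enumerate}
The functor $\DD_X$ is triangulated and does not enlarge supports. It therefore defines
\[
\psi \colon G_p(X) \to G_p(X), \qquad [E] \mapsto [\DD_XE].
\]
By (D1) and (D2) this is a natural involution. It commutes with $b$.

Let $e \colon X \hookrightarrow M$ be a closed embedding, with $M$ smooth of pure dimension $m$. Then (D2) and (D3) give
\begin{equation}
\label{eq:ambient}
e_*\DD_XE \simeq \RHom(e_*E,\Omega^m_M)[m].
\end{equation}
When $X$ has pure dimension $n$, we set $\Kc_X=\omega_X[-n]$.

\begin{lemma}
\label{lemm:K}
Let $W$ be an integral variety. Then $\Kc_W$ has no cohomology in negative degrees, and its generic stalk is a $\kappa(W)$-vector space of dimension one placed in degree zero.
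\end{lemma}
\begin{proof}
Embed $W$ in $M$ as above, with codimension $c$. By \eqref{eq:ambient} we have $\Hc^n(\Kc_W)=\Ext^{c+n}_M(\Oc_W,\Omega_M^m)$. This vanishes for $n<0$, because $M$ is Cohen--Macaulay. The local ring $R$ of $M$ at the generic point of $W$ is regular of dimension $c$, so $\operatorname{Ext}^{c+n}_R(\kappa(W),R)$ is $\kappa(W)$ for $n=0$, and zero otherwise.
\end{proof}

\subsection{The operation $\psi_{-1}$}\label{sect:dictionary}
This paragraph only serves to match our notation with that of \cite[\S3]{duality}. There $K_0'(X)$ is identified with the Grothendieck group of bounded complexes of vector bundles on $M$ which are exact off $X$, and $\psi_{-1}$ is defined as $\theta^{-1}(-T_M) \circ \psi^{-1}_M$. The operation $\psi_M^{-1}$ takes a complex to its dual. The class $\theta^{-1}$ is multiplicative with value $-[L]$ on a line bundle $L$, so that $\theta^{-1}(-T_M)=(-1)^m[\Omega^m_M]$. Hence $\psi_{-1}=\psi$ on $K_0'(X)$, by \eqref{eq:ambient}. The same holds on $G_p(X)$, where both maps are induced from the closed subvarieties of dimension $\leq p$.

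\section{Relations in connective $K$-theory}\label{sect:relations}
Let $X$ be a variety, $W \subset X$ an integral closed subvariety of dimension $p+1$, and $a \in \kappa(W)^\times$. Choose a nonzero ideal $I \subset \Oc_W$ such that $aI \subset \Oc_W$, and set
\[
\partial_W(a)=[\Oc_W/aI]-[\Oc_W/I] \in G_p(X).
\]
Replacing $I$ by a smaller nonzero ideal $I'$ does not change this element, since $I/I' \simeq aI/aI'$. It is thus independent of $I$. Taking $I$ invertible, we get from the definition of the order of a rational function \cite[\S1.2]{Ful}
\begin{equation}
\label{eq:div}
\cyc \partial_W(a)=\Div(a).
\end{equation}

\begin{proposition}
\label{prop:kernel}
The elements $\partial_W(a)$ generate the kernel of $b\colon G_p(X) \to G_{p+1}(X)$.
\end{proposition}
\begin{proof}
Let $R$ be the subgroup that they generate. We have $b\,\partial_W(a)=[I]-[aI]=0$. It will therefore suffice to construct $\rho \colon G_{p+1}(X) \to G_p(X)/R$ such that $\rho \circ b$ is the quotient map.

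Call a sheaf $\Fc$ \emph{elementary} if it lies in $\Mcal_p(X)$, or is isomorphic to a nonzero ideal $I \subset \Oc_W$ with $W$ as above. Define $\rho(\Fc) \in G_p(X)/R$ as $[\Fc]$ in the first case, and as $-[\Oc_W/I]$ in the second. This is unambiguous: $W$ is the support of $\Fc$, and any ideal isomorphic to $I$ has the form $aI$. If $\Fc'$ is a subsheaf of an elementary sheaf $\Fc$, then $\Fc'$ and $\Fc/\Fc'$ are elementary, and
\begin{equation}
\label{eq:rho}
\rho(\Fc)=\rho(\Fc')+\rho(\Fc/\Fc').
\end{equation}
The only case to check is that of nonzero ideals $I' \subset I$, where $I/I'$ lies in $\Mcal_p(X)$ and $[\Oc_W/I']=[\Oc_W/I]+[I/I']$.

By \ref{sect:cycles}, any $\Fc \in \Mcal_{p+1}(X)$ has a finite filtration with elementary quotients. Let $\rho(\Fc)$ be the sum of the values of $\rho$ on these quotients. By \eqref{eq:rho}, refining the filtration leaves the sum unchanged. By Schreier's theorem, two filtrations have refinements with the same quotients, up to order and isomorphism. So $\rho(\Fc)$ is well defined. It is additive on short exact sequences, since filtrations of a subsheaf and of the quotient combine to give a filtration of $\Fc$.
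\end{proof}

\begin{corollary}
\label{cor:chow}
There is a natural exact sequence
\[
\CK_{p-1} \xrightarrow{\beta} \CK_p \to \CH_p \to 0,
\]
in which $j(x) \in \CK_p$ is sent to the class of $\cyc(x)$.
\end{corollary}
\begin{proof}
The cokernel of $\beta$ is $G_p/(bG_{p-1}+\ker b)$, which equals $Z_p/\cyc(\ker b)$ by \eqref{eq:cycles}. By Proposition~\ref{prop:kernel} and \eqref{eq:div}, the subgroup $\cyc(\ker b)$ consists of the cycles rationally equivalent to zero.
\end{proof}

\section{Bilinear forms of rank one}\label{sect:forms}
Throughout this section $W$ is an integral variety of dimension $p+1$.\\

For $E \in \Db(W)$ we write $E^*=\RHom(E,\Kc_W)=(\DD_WE)[-p-1]$. When $N$ is a line bundle we have $N^*=\Kc_W \otimes N^\vee$, so that a morphism $N \to N^*$ is the same thing as a bilinear form $N \otimes N \to \Kc_W$.

Let $u$ be a \emph{generic isomorphism}, that is, a morphism in $\Db(W)$ which is invertible at the generic point. The cohomology of its cone lies in $\Mcal_p(W)$, and we set
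\[
\chi(u)=[\cone u] \in G_p(W).
\]
The octahedral axiom, and the isomorphism $\cone(u^*)\simeq(\cone u)^*[1]$, give respectively
\begin{equation}
\label{eq:chi}
\chi(v \circ u)=\chi(v)+\chi(u) \quad \text{ and } \quad \chi(u^*)=(-1)^p\,\psi\chi(u).
\end{equation}

\begin{lemma}
\label{lemm:form}
There exist an invertible ideal $N \subset \Oc_W$ and a generic isomorphism $\phi \colon N \to N^*$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemm:K}, the sheaf $\Hc^0(\Kc_W)$ has generic rank one, and truncation gives a generic isomorphism $\Hc^0(\Kc_W) \to \Kc_W$. By \ref{sect:var}, for large $m$ the line bundle $N=\Oc_W(-m)$ embeds in $\Oc_W$, and $N \otimes N$ embeds in $\Hc^0(\Kc_W)$. We let $\phi$ correspond to the composite $N \otimes N \to \Hc^0(\Kc_W) \to \Kc_W$.
\end{proof}

\begin{proposition}
\label{prop:key}
For every $a \in \kappa(W)^\times$, we have in $G_p(W)$
\[
\psi\,\partial_W(a)=(-1)^p\,\partial_W(a).
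\]
\end{proposition}
\begin{proof}
Take $N$ and $\phi$ as in Lemma~\ref{lemm:form}, and an invertible ideal $I \subset N \cap a^{-1}N$. Let $s \colon I \to N$ be the multiplication by $a$, and $t \colon I \to N$ the inclusion. Then
\[
\partial_W(a)=[N/aI]-[N/I]=\chi(s)-\chi(t).
\]
The morphisms of line bundles $s \otimes t$ and $t \otimes s$ from $I \otimes I$ to $N \otimes N$ coincide, being locally the product of the same two functions. Composing them with the form $N \otimes N \to \Kc_W$, we obtain the equality of morphisms $I \to I^*$
\[
t^* \circ \phi \circ s=s^* \circ \phi \circ t.
\]
We apply $\chi$ and cancel $\chi(\phi)$. By \eqref{eq:chi}, what remains is
\[
\chi(s)-\chi(t)=\chi(s^*)-\chi(t^*)=(-1)^p\,\psi\big(\chi(s)-\chi(t)\big).\qedhere
\]
\end{proof}

\section{The first Steenrod square}
Consider the natural transformation
\[
\Delta_p=\psi-(-1)^p\id \colon G_p \to G_p.
\]

\begin{proposition}
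\label{prop:tau}
Exactly one natural transformation $\tau_{-1} \colon \CK_p \to \CK_{p-1}$ satisfies
\[
i \circ \tau_{-1} \circ j=\Delta_p.
\]
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:kernel} and~\ref{prop:key}, and naturality for the embeddings $W \hookrightarrow X$, the map $\Delta_p$ vanishes on $\ker b=\ker j$.

Next we claim that $\cyc \circ \Delta_p=0$. This holds on $bG_{p-1}$, since $\psi$ commutes with $b$. By \eqref{eq:cycles} and naturality, it remains to consider $[\Oc_Z] \in G_p(Z)$, for $Z$ integral of dimension $p$. Then $\Delta_p[\Oc_Z]=(-1)^p([\Kc_Z]-[\Oc_Z])$ has generic rank zero by Lemma~\ref{lemm:K}, proving the claim. So $\Delta_p$ has values in $bG_{p-1}=\im i$, by \eqref{eq:cycles}.

This gives $\tau_{-1}$. It is unique and natural because $j$ is surjective and $i$ injective.
\end{proof}

In view of \ref{sect:dictionary}, this is the formula defining $\tau_{-1}$ in \cite[Proposition~5.4]{duality}.

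\begin{theorem}[Haution]
\label{th:main}
Over any field, $\tau_{-1}$ descends along the surjections $\CK_p \to \Ch_p$ to a natural transformation of functors $\Var \to \Ab$
\[
\Squ \colon \Ch_p \to \Ch_{p-1}.
\]
\end{theorem}
\begin{proof}
As $\psi$ commutes with $b$, we have on $G_{p-1}$
\[
i \circ (\tau_{-1} \circ \beta-\beta \circ \tau_{-1}) \circ j=\Delta_p \circ b-b \circ \Delta_{p-1}=2(-1)^{p-1}\, i \circ j.
\]
Hence $\tau_{-1}$ maps $\beta\CK_{p-1}+2\CK_p$ into $\beta\CK_{p-2}+2\CK_{p-1}$. By Corollary~\ref{cor:chow}, the quotients by these subgroups are $\Ch_p$ and $\Ch_{p-1}$.
\end{proof}

The rest of the text concerns the properties of $\Squ$. They will be deduced from the following restatement of the definition: for $x \in G_p(X)$ and $y \in G_{p-1}(X)$,
\begin{equation}
\label{eq:rule}
\Delta_p(x)=b(y) \quad \Longrightarrow \quad \tau_{-1}(jx)=jy \ \text{ and } \ \Squ(\cyc x)=\cyc y.
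\end{equation}

Let $\gr_pK_0'$ be the quotient of the image of $G_p$ in $K_0'$ by that of $G_{p-1}$. The next statement and its proof are as in \cite[Proposition~7.9]{duality}.

\begin{proposition}
The operation $\Squ$ induces a map $\Z/2 \otimes \gr_pK_0' \to \Z/2 \otimes \gr_{p-1}K_0'$.
\end{proposition}
\begin{proof}
Let $U_p=\ker(G_p \to K_0')$. Then $\Z/2 \otimes \gr_pK_0'$ is the quotient of $\Ch_p$ by the image of $U_p$. If $x \in U_p$ in \eqref{eq:rule}, then $y \in U_{p-1}$, because $\psi$ commutes with $b$.
\end{proof}

\begin{proposition}[Adem relation]
\label{prop:adem}
The composite $\tau_{-1} \circ \tau_{-1} \colon \CK_{p+1} \to \CK_{p-1}$ vanishes. In particular $\Squ \circ \Squ=0$.
\end{proposition}
\begin{proof}
By \eqref{eq:rule} it suffices, for each $x$ in a generating set of $G_{p+1}(X)$, to find $y \in G_p(X)$ with $\Delta_{p+1}(x)=b(y)$ and $\Delta_p(y)=0$. When $x=b(z)$ we take $y=\psi(z)+(-1)^pz$, for then $\Delta_p(y)=\psi^2(z)-z=0$.

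By \eqref{eq:cycles} and naturality, we may now assume that $X$ is integral of dimension $p+1$, and that $x=[N]$ with $\phi\colon N \to N^*$ as in Lemma~\ref{lemm:form}. Then
\[
\Delta_{p+1}[N]=(-1)^{p+1}([N^*]-[N])=(-1)^{p+1}\,b\chi(\phi).
\]
The exchange of factors is the identity of $N \otimes N$, so $\phi^*$ corresponds to $\phi$ under the isomorphism $N \simeq N^{**}$ of (D1). Thus $\chi(\phi^*)=\chi(\phi)$, which by \eqref{eq:chi} means that $\Delta_p\chi(\phi)=0$.
\end{proof}

\section{Compatibility with products and pull-backs}
We now recover \cite[Propositions~7.5 and~7.6]{duality}. Let $V$ be a variety of pure dimension $p$. Since $[\Kc_V]-[\Oc_V]=(-1)^p\Delta_p[\Oc_V]$ lies in the image of $b$, we obtain from \eqref{eq:rule}:
\begin{equation}
\label{eq:canonical}
\begin{gathered}
[\Kc_V]=[\Oc_V]+b(y) \text{ for some } y \in G_{p-1}(V),\\
\text{and } \Squ[V]=\cyc y \text{ for every such } y.
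\end{gathered}
\end{equation}

\begin{proposition}[Cartan formula]
For $x \in \Ch_p(X)$ and $x' \in \Ch_r(X')$,
\[
\Squ(x \times x')=\Squ(x) \times x'+x \times \Squ(x').
\]
\end{proposition}
\begin{proof}
By naturality we may assume that $X,X'$ are integral, and that $x,x'$ are their fundamental classes. Embed them in smooth varieties, and resolve $\Oc_X$ and $\Oc_{X'}$ there by bounded complexes of vector bundles. The external product of these complexes resolves $\Oc_{X \times X'}$, so that $[\Kc_{X \times X'}]=[\Kc_X] \times [\Kc_{X'}]$ by \eqref{eq:ambient} and the K\"unneth formula. Choosing $y,y'$ as in \eqref{eq:canonical} for $X,X'$, we get
\[
[\Kc_{X \times X'}]=[\Oc_{X \times X'}]+b\big(y \times [\Oc_{X'}]+[\Oc_X] \times y'+b(y \times y')\big).
\]
The formula follows from \eqref{eq:canonical}, as $\cyc$ respects external products and $\cyc \circ b=0$.
\end{proof}

\begin{lemma}
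\label{lemm:principal}
Let $e \colon A \hookrightarrow P$ be an effective Cartier divisor defined by a regular function $t$ on the variety $P$. Then $e^* \circ \Squ=\Squ \circ e^*$.
\end{lemma}
\begin{proof}
We evaluate on $[W]$, for $W \subset P$ integral of dimension $p+1$. If $W \subset A$, both sides vanish because $e^* \circ e_*=0$. Otherwise we may assume by naturality that $P=W$. The snake lemma gives a homomorphism
\[
\delta \colon K_0'(W) \to K_0'(A), \qquad [\Fc] \mapsto [\coker(t|\Fc)]-[\ker(t|\Fc)].
\]
For $Z \subset W$ integral, $\delta[\Oc_Z]$ is zero if $Z \subset A$, and is $[\Oc_{Z \cap A}]$ otherwise. By (D2), the dual of the sequence $0 \to \Oc_W \xrightarrow{t} \Oc_W \to e_*\Oc_A \to 0$ is a distinguished triangle $\Kc_W \xrightarrow{t} \Kc_W \to e_*\Kc_A$. It yields exact sequences of sheaves on $A$
\[
0 \to \coker(t|\Hc^n(\Kc_W)) \to \Hc^n(\Kc_A) \to \ker(t|\Hc^{n+1}(\Kc_W)) \to 0,
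\]
whence $[\Kc_A]=\delta[\Kc_W]$. Write $[\Kc_W]=[\Oc_W]+\sum n_Z[\Oc_Z]$, with each $Z$ integral of dimension $\leq p$. Then $[\Kc_A]=[\Oc_A]+\sum_{Z \not\subset A}n_Z[\Oc_{Z \cap A}]$. Using \eqref{eq:canonical} for $A$ and for $W$, we find
\[
\Squ[A]=\sum_{Z \not\subset A,\ \dim Z=p}n_Z[Z \cap A]=e^*\Squ[W].\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:pullback}
Let $f \colon Y \to X$ be a local complete intersection morphism of varieties, and $T_f$ its virtual tangent bundle. On Chow groups modulo two,
\[
f^* \circ \Squ=\Squ \circ f^*+c_1(T_f) \circ f^*.
\]
\end{proposition}
\begin{proof}
We may assume that $Y$ is connected. The formula is stable under composition, by additivity of $c_1(T_f)$, so there are two cases to treat.

\emph{(Smooth morphisms)} Let $d$ be the relative dimension and $L=\Omega^d_{Y/X}$. By base change and naturality, it is enough to evaluate on $[X]$ when $X$ is integral. Take $y$ as in \eqref{eq:canonical} for $X$. Since $Y$ is quasi-projective, we have $L \simeq \Oc_Y(A-B)$ for some effective Cartier divisors $A,B$. Comparing both $L$ and $\Oc_Y$ with their subsheaf $\Oc_Y(-B)$, and using (D3), we get
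\[
[\Kc_Y]=[L]+b([L] \cdot f^*y)=[\Oc_Y]+b\big([L|_A]-[\Oc_B]+[L] \cdot f^*y\big).
\]
Thus $\Squ[Y]=[A]-[B]+f^*\Squ[X]$ by \eqref{eq:canonical}, and $[A]-[B]=c_1(T_f)[Y]$ modulo two.

\emph{(Regular closed embeddings)} Let $g \colon N_f \to Y$ be the normal bundle. Deformation to the normal cone \cite[\S\S5.1, 5.2, 6.2]{Ful} provides a variety $P$, flat over the affine line, whose fibre over zero is $e \colon N_f \hookrightarrow P$, with open complement $X \times \Gm$. For $x \in \Ch_p(X)$ we have $g^*f^*x=e^*\tilde{x}$, where $\tilde{x} \in \Ch_{p+1}(P)$ is any class restricting to $x \times [\Gm]$. By the smooth case, $\Squ(\tilde{x})$ restricts to $\Squ(x) \times [\Gm]$. Lemma~\ref{lemm:principal}, and the smooth case for $g$, now give
\[
g^*f^*\Squ(x)=e^*\Squ(\tilde{x})=\Squ(g^*f^*x)=g^*\big(\Squ(f^*x)+c_1(N_f)f^*x\big).
\]
This suffices, since $g^*$ is bijective \cite[Theorem~3.3]{Ful} and $T_f=-[N_f]$.
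\end{proof}

\begin{remark}
For a regular variety $X$, the proposition applied to the structure morphism gives $\Squ[X]=c_1(T_X)[X]$. A normal variety is regular in codimension one. So for any integral variety $Z$, the class $\Squ[Z]$ is the push-forward of the canonical divisor class of the normalization of $Z$ (compare \cite{Tot} and \cite[\S4]{firstsq}). In particular $\Squ$ is the only natural transformation $\Ch_\bullet \to \Ch_{\bullet-1}$ satisfying Proposition~\ref{prop:pullback}.
\end{remark}

\end{document}
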